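\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Scheduling with Testing When Every Job Is Different}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A job can be run as it is, or it can be tested first. The test takes time,
but it may show that the job is much shorter than feared. We let every job
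have its own test time, upper limit, and weight, and we minimize the total
weighted completion time. The optimal randomized competitive ratio of this
problem was known to lie between $1.6257$ and $2.1523$.

We prove that its asymptotic value is exactly $1/(a(2-a))=1.6303\ldots$, where
$a$ is the real root of $16a^3+3a=2$. We also give a very simple algorithm whose
ratio is at most $91/54=1.6851\ldots$ on every input.
\end{abstract}

\tableofcontents

\section{Introduction}

A machine has a list of jobs, and job $j$ comes with a pessimistic estimate
$u_j$ of its length. The machine can accept the estimate and run the job
\emph{raw}, in time $u_j$. It can also spend time $t_j$ on a test, for example
by calling an optimizer. The test reveals a number $p_j\in[0,u_j]$, and the job
can then be processed in time $p_j$ at any later moment. Job $j$ has weight
$w_j$, and we want to minimize the weighted sum of completion times. How much
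worse must we do than a scheduler who knows every $p_j$ in advance?

D\"urr, Erlebach, Megow, and Mei{\ss}ner~\cite{DEMM} posed this question for
unit tests and unit weights. Albers and Eckl~\cite{AE} added arbitrary test
times, and Buld and Schulz~\cite{BS} added weights. Rozho\v{n}~\cite{Roz}
recently found the exact asymptotic answer when all jobs look alike, that is,
for unit tests, unit weights, and one common upper limit. In the general
problem, the best randomized ratio was only known to lie between $1.6257$ and
$2.1523$. We determine its asymptotic value, and we locate the ordinary,
nonasymptotic ratio to within $3.4\%$.

\subsection{Warmup: one random number per job}

Our first algorithm gives each operation a priority, called its \emph{level},
and always performs the available operation of lowest level. With weights, one
first divides $t_j$, $u_j$, and $p_j$ by $w_j$.

\begin{algorithm}\label{alg:uniform}\leavevmode
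\begin{enumerate}
\item For each job $j$, draw $X_j$ uniformly from $[0,3t_j]$, independently.
\item If $X_j<u_j$, queue the test of $j$ at level $X_j$. Otherwise queue its
raw execution at level $u_j$.
\item Repeatedly perform the queued operation of lowest level. When a test
reveals $p_j$, queue the processing of $j$ at level $\max\{X_j,p_j\}$.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Every input, informal version of Theorem~\ref{thm:strict}]
Algorithm~\ref{alg:uniform} is $91/54$-competitive for arbitrary test times,
upper limits, and weights. On any number of identical machines, its ratio is
less than $2.176$.
\end{theorem}

One random number thus decides both whether a job is tested and when. The
guarantee has no additive term. It is also better than the ratio $1.7453$
proved in~\cite{DEMM} for unit tests and unit weights.

\subsection{The exact ratio}

Throughout the paper, $a=0.3781\ldots$ is the real root of $16a^3+3a=2$, and
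\begin{equation}\label{eq:rho}
 \rho=\frac1{a(2-a)}=1.6303\ldots .
\end{equation}

\begin{theorem}[Exact ratio, informal version of Theorem~\ref{thm:exact}]
For arbitrary test times, upper limits, and weights, the optimal randomized
asymptotic competitive ratio is $\rho$. The lower bound holds already with unit
weights and a common upper limit. It also holds with unit tests and varying
weights.
\end{theorem}

Here ``asymptotic'' refers to a parameter $\delta$ that the algorithm can
compute from the public data. It is small when jobs spend most of their time
waiting for one another. Our algorithm has ratio $\rho+O(\delta^{1/5})$ on
every input. If test times and weights lie in a fixed positive range and
$u_j\ge t_j$, then $\delta=O(1/n)$, however large the $u_j$ and $p_j$ are.

Two consequences deserve mention. First, $\rho$ is larger than
$(27+6\sqrt3)/23=1.6257\ldots$, the worst asymptotic ratio for jobs that look
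alike~\cite{Roz}. Varying test times therefore make that problem strictly
harder. Second, once test times vary, weights add no further difficulty. This
answers a question of Buld and Schulz~\cite{BS} for the randomized asymptotic
ratio.

The optimal algorithm groups jobs with similar public data and tests a small
random sample of each group. It then gives each group one threshold. To see
where this threshold comes from, suppose that the $p_j$ are independent with
known distributions. Define $\tau_j$ by
\begin{equation}\label{eq:threshold}
 \EE(\tau_j-p_j)^+=t_j .
\end{equation}
The \emph{threshold policy} tests job $j$ at level $\tau_j$ if $\tau_j<u_j$,
and otherwise runs it raw at level $u_j$.

\begin{theorem}[Known distributions, informal version of
Theorem~\ref{thm:known}]
For any number of independent jobs, the expected cost of the threshold policy
is at most $\rho$ times the expected clairvoyant optimum. No policy guarantees
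a smaller factor.
\end{theorem}

\subsection{Techniques}

\paragraph{Levels and surplus.}
If the length of every job were equal to the level at which it finishes, a
schedule by levels would be a shortest-first schedule. We write the true cost
as this ideal cost plus one correction per tested job. The correction is the
\emph{surplus} $t-(\theta-p)^+$ of a test at level $\theta$, multiplied by the
weight that is waiting. Equation~\eqref{eq:threshold} says that the expected
surplus is zero.

\paragraph{Jobs as regions in the plane.}
The main difficulty is that jobs live on many scales at once. Earlier analyses
of the general problem bound each pair of jobs separately. We instead draw each
job as a planar region whose area is at most its offline length. Two regions
overlap in at most the smaller of their areas, and this minimum is what the
pair costs in the optimum. We are free to choose the shapes, and we choose them
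to follow the schedule. One application of Cauchy--Schwarz at each level then
reduces the whole analysis to an inequality about a single job.

\paragraph{An input on which nothing helps.}
In the lower bound, every operation completes one unit of weight per unit of
time in expectation, so all sensible algorithms are equally good. Among such
inputs, we choose the distribution of test times to make the clairvoyant
optimum small. The same distribution supplies the function used in the matching
upper bound.

\subsection{Related work}

For unit tests and weights, D\"urr et al.~\cite{DEMM} proved the randomized
bounds $1.6257$ and $1.7453$. For arbitrary test times, Albers and
Eckl~\cite{AE} obtained $3.3794$, and Liu, Liu, Wong, and Zhang~\cite{LLWZ}
improved this to $2.1523$. Buld and Schulz~\cite{BS} extended that bound to
weights. Parallel machines are studied in~\cite{GCH,KLLWZ,BS}. The following
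table compares the randomized bounds for the general problem.

\begin{center}
\small
\begin{tabular}{@{}llll@{}}
\toprule
setting & previous lower & previous upper & this paper\\
\midrule
one machine, asymptotic & $1.6257$~\cite{DEMM} & $2.1523$~\cite{LLWZ,BS}
 & exact $1.6303\ldots$\\
one machine, every input & $1.6257$~\cite{DEMM} & $2.1523$~\cite{LLWZ,BS}
 & between $1.6303$ and $1.6852$\\
identical machines & $1.6257$~\cite{DEMM} & $2.5110$~\cite{BS,KLLWZ}
 & at most $2.176$\\
\bottomrule
\end{tabular}
\end{center}

The closest work is~\cite{Roz}. We take from it the description of costs by
survival functions and the plan of learning a threshold from a small sample.
Its threshold equation is the unit-test case of~\eqref{eq:threshold}. The
threshold itself is Weitzman's reservation value~\cite{Wei}, a special case of
the Gittins index~\cite{Git}. Index policies for stochastic scheduling with
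testing were developed by Levi, Magnanti, and Shaposhnik~\cite{LMS19,LMS24}.

Pair accounting and hard distributions that make the scheduler indifferent
appear in Motwani, Phillips, and Torng~\cite{MPT}. The randomized lower bound
of~\cite{DEMM} is our construction with a single test time. Our passage to
parallel machines follows the list-scheduling approach of~\cite{GCH,BS}.

When testing is obligatory, Dogeas, Erlebach, and Liang~\cite{DEL} went beyond
pairwise bounds by amortization. Buld~\cite{Buld} then found the exact ratios
of their index rules by shifting all priorities to a single value, and he also
connected the stochastic and adversarial models through Yao's principle. Our
planar argument is a different way of reducing many scales to one.

\subsection{Roadmap}

Section~\ref{sec:model} defines the model and proves the two lemmas shared by
all upper bounds. Section~\ref{sec:strict} analyzes
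Algorithm~\ref{alg:uniform}. Section~\ref{sec:exact} proves the exact ratio,
first for known distributions and then for adversarial inputs. These two
sections can be read independently.

\section{Model and common preliminaries}\label{sec:model}

\subsection{Model}

There are $n$ jobs, all present at time zero. The numbers $w_j,t_j,u_j>0$ are
public, and $p_j\in[0,u_j]$ is revealed only by the test of job $j$. A job is
completed by one raw execution, or by a test followed later by a processing
operation. Operations cannot be interrupted, and the machine performs one at a
time. The cost is $\sum_jw_jC_j$, where $C_j$ is the completion time. We write
$\ALG$ for the online cost and $\OPT$ for the clairvoyant optimum. The
adversary is oblivious: it fixes the input before the algorithm draws its
random bits.

\paragraph{Normalization.}
From now on, $t_j,u_j,p_j$ denote the original lengths \emph{divided by $w_j$}.
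Thus an operation of job $j$ with length $\ell$ occupies the machine for time
$w_j\ell$. With unit weights nothing changes.

\subsection{The offline optimum and the area bound}

Define
\[
 \lambda_j=\min\{u_j,t_j+p_j\},\qquad
 L(x)=\sum_jw_j\one[\lambda_j>x],\qquad
 D=\sum_jw_j^2\lambda_j .
\]
The clairvoyant scheduler uses the shorter mode for each job and, by Smith's
rule~\cite{Smi}, orders the jobs by $\lambda_j$. Hence
\begin{equation}\label{eq:opt}
 \OPT=D+\sum_{i<j}w_iw_j\min\{\lambda_i,\lambda_j\}
     =\frac12\int L^2+\frac D2 .
\end{equation}
Integrals without limits are over $(0,\infty)$. The next lemma is our only tool
for bounding $\int L^2$ from below.

\begin{lemma}[Area bound]\label{lem:area}
Let $\psi(r)=\int_0^r\psi'$ for $0\le r\le1$, with $\psi'$ square integrable.
For each job let $r_j:(0,\infty)\to[0,1]$ be measurable with
$\int r_j\le\lambda_j$. Then $G(x)=\sum_jw_j\psi(r_j(x))$ satisfies
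\[
 \int G^2\le\left(\int_0^1\psi'(z)^2\,dz\right)\int L^2 .
\]
\end{lemma}

\begin{proof}
The region $A_j=\{(x,z):0<z<r_j(x)\}$ has area $|A_j|\le\lambda_j$. Put
$M=\sum_jw_j\one_{A_j}$. Then $G(x)=\int_0^1\psi'(z)M(x,z)\,dz$, so
Cauchy--Schwarz gives
\[
 G(x)^2\le\int_0^1\psi'(z)^2\,dz\cdot\int_0^1M(x,z)^2\,dz .
\]
Integrate over $x$ and use
\[
 \iint M^2=\sum_{i,j}w_iw_j|A_i\cap A_j|
 \le\sum_{i,j}w_iw_j\min\{\lambda_i,\lambda_j\}=\int L^2 .\qedhere
\]
\end{proof}

\subsection{Level schedules and pair accounting}

A \emph{level schedule} is specified by a \emph{tie order} on the jobs and, for
each job, a starting level $\theta_j\in(0,u_j]$ and a mode $\chi_j\in\{0,1\}$.
If $\chi_j=0$, the job is run raw, and we require $\theta_j=u_j$. If
$\chi_j=1$, it is tested at level $\theta_j$ and processed at level
$\max\{\theta_j,p_j\}$. Operations are performed in order of level. Ties
between jobs follow the tie order, and a test precedes its own processing.
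This order can be followed online by always choosing the first available
operation.

For every job, tested or not, define its \emph{completion level} and its
\emph{surplus} by
\[
 \sigma_j=\max\{\theta_j,p_j\},\qquad y_j=t_j-(\theta_j-p_j)^+ .
\]
The operations of job $j$ have total length $\ell_j=\sigma_j+\chi_jy_j$. For
$i\ne j$, let $I_{ij}$ indicate that the first operation of $i$ precedes the
last operation of $j$. Put
\[
 S(x)=\sum_jw_j\one[\sigma_j>x],\qquad N_i=w_i+\sum_{j\ne i}w_jI_{ij}.
\]
Thus $N_i$ is the unfinished weight when job $i$ is started.

\begin{lemma}[Online pair identity]\label{lem:pair}
In a level schedule, the operations of $i$ performed before $j$ completes and
the operations of $j$ performed before $i$ completes have total length
\[
 d_{ij}=\min\{\sigma_i,\sigma_j\}+\chi_iy_iI_{ij}+\chi_jy_jI_{ji}.
\]
Consequently,
\begin{align}
 \ALG&=\sum_jw_j^2\ell_j+\sum_{i<j}w_iw_jd_{ij}\label{eq:alg-pair}\\
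 &=\frac12\int S^2+\frac12\sum_jw_j^2\sigma_j+\sum_jw_j\chi_jy_jN_j .
 \label{eq:alg-level}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $i$ completes first. Then $\sigma_i\le\sigma_j$ and $I_{ij}=1$,
and job $i$ contributes its whole length $\sigma_i+\chi_iy_i$. Job $j$
contributes its test if $\chi_jI_{ji}=1$, and nothing otherwise. In the former
case, an operation of $i$ separates the two operations of $j$. This forces
$p_j>\theta_j$, so the test has length $t_j=y_j$. This proves the formula for
$d_{ij}$.

A length $\ell$ of job $i$ delays $j$ by time $w_i\ell$ and so costs
$w_iw_j\ell$. Summing gives~\eqref{eq:alg-pair}. For~\eqref{eq:alg-level}, use
$\int S^2=\sum_{i,j}w_iw_j\min\{\sigma_i,\sigma_j\}$ and collect the terms
containing $y_j$.
\end{proof}

\subsection{Competitive-ratio conventions}

An algorithm is \emph{$R$-competitive} if $\EE\ALG\le R\cdot\OPT$ on every
input. To define the asymptotic ratio, let $D_0$ and $\OPT_0$ be the values of
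$D$ and $\OPT$ when every $p_j$ is replaced by zero, and put
\[
 \delta=\frac{D_0}{\OPT_0}\in(0,1].
\]
This number depends only on public data. An algorithm has \emph{asymptotic
ratio} at most $R$ if $\EE\ALG\le(R+\eta(\delta))\OPT$ on every input, for some
function $\eta$ with $\eta(\delta)\to0$ as $\delta\to0$.

If all weights and all unnormalized values $\min\{t_j,u_j\}$ lie in $[1,B]$,
then $D_0\le nB^2$ and $\OPT_0\ge n^2/2$, so $\delta\le2B^2/n$. In particular,
an upper bound in our sense gives one with additive error $o(n^2)$, as
in~\cite{Roz}, when all lengths and weights are bounded. Our lower bound holds
under both conventions.

\section{A guarantee on every input}\label{sec:strict}

Algorithm~\ref{alg:uniform} is the level schedule with
$\theta_j=\min\{X_j,u_j\}$, $\chi_j=\one[X_j<u_j]$, and any fixed tie order. On
$m$ identical machines, a free machine starts the first available operation in
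the same order. As in~\cite{BS,KLLWZ}, the two operations of a job may use
different machines.

\begin{theorem}[Guarantee on every input]\label{thm:strict}
On $m\ge1$ identical machines, Algorithm~\ref{alg:uniform} satisfies
\[
 \EE\ALG\le\left(\frac{91}{54}+\frac{53}{108}\Bigl(1-\frac1m\Bigr)\right)\OPT
\]
for every input.
\end{theorem}

\subsection{One machine}

We use three claims. The first describes a single job, the second expresses the
expected cost as a quadratic form, and the third chooses the regions for the
area bound. Define
\[
 s_j(x)=\Prob(\sigma_j>x),\qquad
 e_j(x)=\frac{t_j-(x-p_j)^+}{3t_j}\,\one\bigl[x<\min\{u_j,3t_j\}\bigr].
\]
The function $e_j$ is the expected surplus of job $j$ per unit of level.

\begin{claim}[One job]\label{clm:one-job}
Fix a job and omit its index. Both $s$ and $e$ vanish for $x\ge u$. For every
$\beta\ge0$, we have $\beta s+e\le\beta+\frac13$ everywhere, and
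\begin{equation}\label{eq:triangle}
 \beta s(x)+e(x)\le\left(\beta+\frac13-\frac{(\beta+1)(x-p)}{3t}\right)^+
 \qquad(x\ge p).
\end{equation}
Moreover, $\EE\ell\le\frac43\lambda$.
\end{claim}

\begin{proof}
Clearly $s\le1$ and $e\le\frac13$. Put $v=\min\{u,3t\}$. Since $\theta\le v$,
both functions vanish for $x\ge\max\{p,v\}$, and in particular for $x\ge u$.
For $p\le x<v$, the event $\sigma>x$ is the event $X>x$. Hence
\[
 s(x)=1-\frac x{3t}\le1-\frac{x-p}{3t},\qquad e(x)=\frac13-\frac{x-p}{3t},
\]
which proves~\eqref{eq:triangle}. Finally, $\EE\ell=\int(s+e)$. Take $\beta=1$.
The integral is at most $\frac43u$. It is also at most $\frac43p+\frac43t$,
because the right side of~\eqref{eq:triangle} is a triangle of height $\frac43$
and base $2t$.
\end{proof}

\begin{claim}[Expected cost]\label{clm:expected}
Put $\mathcal S=\sum_jw_js_j$ and $\mathcal E=\sum_jw_je_j$. Then
\[
 \EE\ALG\le\frac12\int(\mathcal S^2+2\mathcal S\mathcal E)+\frac56D .
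\]
\end{claim}

\begin{proof}
Let $K_{ij}=\int(s_is_j+e_is_j+e_js_i)$. The jobs draw their levels
independently, and a test has probability zero of tying with another job.
Lemma~\ref{lem:pair} therefore gives $\EE d_{ij}=K_{ij}$ for $i\ne j$. By
\eqref{eq:alg-pair},
\[
 \EE\ALG=\frac12\sum_{i,j}w_iw_jK_{ij}
 +\sum_jw_j^2\Bigl(\EE\ell_j-\frac12K_{jj}\Bigr).
\]
The double sum equals $\int(\mathcal S^2+2\mathcal S\mathcal E)$. The number
$K_{jj}$ is the expected pair term of two independent copies of job $j$. The
copy that completes first contributes its whole length, so
$K_{jj}\ge\lambda_j$. By Claim~\ref{clm:one-job}, each bracket is at most
$(\frac43-\frac12)\lambda_j$.
\end{proof}

\begin{claim}[Choice of regions]\label{clm:regions}
The function $G=\sum_jw_j(\frac54s_j+e_j)^+$ satisfies
$\int G^2\le\frac{91}{36}\int L^2$.
\end{claim}

\begin{proof}
Let $\psi(r)=\frac{11}6r-\frac14r^2$. It increases on $[0,1]$ from $0$ to
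$\frac{19}{12}$, and
\[
 \int_0^1\psi'(r)^2\,dr=\frac{91}{36},\qquad
 \int_0^{19/12}\psi^{-1}(z)\,dz=\frac{19}{12}-\int_0^1\psi(r)\,dr=\frac34 .
\]
By Claim~\ref{clm:one-job} with $\beta=\frac54$, the function
$r_j=\psi^{-1}((\frac54s_j+e_j)^+)$ is well defined and takes values in
$[0,1]$. It vanishes beyond $u_j$, so $\int r_j\le u_j$. The right side
of~\eqref{eq:triangle} falls from $\frac{19}{12}$ to zero with slope
$-3/(4t_j)$. Hence also
\[
 \int r_j\le p_j+\frac{4t_j}3\int_0^{19/12}\psi^{-1}(z)\,dz=p_j+t_j .
\]
Thus $\int r_j\le\lambda_j$, and Lemma~\ref{lem:area} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict} for $m=1$]
We have $\mathcal S\ge0$ and $\mathcal E\le G-\frac54\mathcal S$. At every
level, therefore,
\[
 \mathcal S^2+2\mathcal S\mathcal E\le2\mathcal SG-\frac32\mathcal S^2
 \le\frac23G^2 .
\]
Claims~\ref{clm:expected} and~\ref{clm:regions} now give
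\[
 \EE\ALG\le\frac{91}{54}\cdot\frac12\int L^2+\frac56D\le\frac{91}{54}\OPT ,
\]
where the last step uses~\eqref{eq:opt} and $\frac56<\frac{91}{108}$.
\end{proof}

\subsection{Parallel machines}

In this subsection, a superscript gives the number of machines.

\begin{claim}[List scheduling]\label{clm:list}
For every choice of the levels and every job $j$,
\[
 C_j^m\le\frac1mC_j^1+\Bigl(1-\frac1m\Bigr)w_j\ell_j .
\]
\end{claim}

\begin{proof}
Let $O$ contain the operations of the one-machine schedule up to and including
the last operation of $j$. Their total duration is $C_j^1$, and they have
priority over all other operations. On $m$ machines, let $T$ be the first time
at which some machine idles or starts an operation outside $O$. At that moment,
no available operation of $O$ is waiting. Later, an operation of $O$ becomes
available only when its test ends, which also frees a machine. Hence no
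available operation of $O$ waits after $T$.

It follows that whenever $j$ is unfinished and not running, all $m$ machines
perform operations of $O$ that belong to other jobs. This lasts for time at
most $(C_j^1-w_j\ell_j)/m$. Adding the running time $w_j\ell_j$ proves the
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
We use two classical facts about identical machines and jobs released at time
zero. Preemption does not lower the optimal total weighted completion
time~\cite{McN}. Moreover, the optimum is at least $1/m$ times the one-machine
optimum plus $(m-1)/(2m)$ times the weighted sum of job durations~\cite{EEI}.
Job $j$ needs time at least $w_j\lambda_j$ in any schedule, so
\[
 \OPT^m\ge\frac1m\OPT^1+\Bigl(1-\frac1m\Bigr)\frac D2,\qquad\OPT^m\ge D .
\]
Claims~\ref{clm:one-job} and~\ref{clm:list} and the case $m=1$ give
\begin{align*}
 \EE\ALG^m&\le\frac{91}{54}\cdot\frac{\OPT^1}m+\Bigl(1-\frac1m\Bigr)\frac43D\\
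 &=\frac{91}{54}\left(\frac{\OPT^1}m+\Bigl(1-\frac1m\Bigr)\frac D2\right)
 +\frac{53}{108}\Bigl(1-\frac1m\Bigr)D .
\end{align*}
Apply the two lower bounds on $\OPT^m$.
\end{proof}

\section{The exact randomized ratio}\label{sec:exact}

We return to one machine. Recall the constant $\rho$ from~\eqref{eq:rho}.

\begin{theorem}[Exact asymptotic ratio]\label{thm:exact}
There are a randomized algorithm and an absolute constant $C$ such that every
input satisfies
\begin{equation}\label{eq:exact-upper}
 \EE\ALG\le\bigl(\rho+C\delta^{1/5}\bigr)\OPT .
\end{equation}
Conversely, for every randomized algorithm and every $n$, there is an input
with $n$ jobs and $\delta=O(1/n)$ on which
\begin{equation}\label{eq:exact-lower}
 \EE\ALG\ge\bigl(\rho-O(1/n)\bigr)\OPT .
\end{equation}
This input can be chosen with unit weights and a common upper limit.
Alternatively, it can be chosen so that every test takes one unit of machine
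time. Hence the optimal randomized asymptotic ratio is exactly $\rho$.
\end{theorem}

\begin{theorem}[Known distributions]\label{thm:known}
Let $p_j\in[0,u_j]$ be independent random variables with known distributions,
and define $\tau_j$ by~\eqref{eq:threshold}. The level schedule with
$\theta_j=\min\{\tau_j,u_j\}$, $\chi_j=\one[\tau_j<u_j]$, and any fixed tie
order satisfies
\[
 \EE\ALG\le\rho\cdot\EE\OPT .
\]
No online policy guarantees a constant smaller than $\rho$.
\end{theorem}

We first introduce the distribution behind both theorems. It yields a
comparison inequality valid for every level schedule, and both upper bounds
follow from that inequality. The lower bounds come last.

\subsection{The extremal distribution}

Let $f(t)=2a^2/t^4$ on $[a,\frac12]$ and $f(t)=0$ elsewhere. Define
\[
 h(x)=\begin{cases}
 1,&0\le x\le a,\\
 a^2/x^2,&a\le x\le\frac12,\\
 4a^2,&\frac12\le x\le1,
 \end{cases}
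 \qquad
 \psi(r)=\rho\int_0^rh(x)\,dx,\qquad
 \kappa=\rho a^2=\frac a{2-a}.
\]
Since $0.378<a<0.379$, we have $1<5\kappa<2$.

\begin{lemma}[Properties of the extremal distribution]\label{lem:extremal}
\leavevmode
\begin{enumerate}
\item[(i)] The function $f$ is a probability density, and
$h(x)=1-\int_0^xtf(t)\,dt$ for $0\le x\le1$.
\item[(ii)] $\int_0^1h^2=1/\rho$, and hence $\int_0^1(\psi')^2=\rho$.
\item[(iii)] $\psi(1)=1+\kappa$, and $1+\kappa-\kappa/r\le\psi(r)\le\rho r$ for
$0<r\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\int f=(2-16a^3)/(3a)=1$ and $\int_a^x2a^2t^{-3}\,dt=1-a^2/x^2$,
which proves (i). On $[a,\frac12]$ we have $h^2=a^2f/2$. Using
$8a^4=a-\frac32a^2$, we obtain
\[
 \int_0^1h^2=a+\frac{a^2}2+8a^4=2a-a^2 ,
\]
which is (ii). On the three consecutive intervals, $\int_r^1h$ equals
\[
 2a-r,\qquad\frac{a^2}r,\qquad4a^2(1-r).
\]
Each of these expressions is at most $a^2/r$. Thus
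$\psi(1)=2a\rho=1+\kappa$ and $\psi(1)-\psi(r)\le\kappa/r$. The upper bound in
(iii) follows from $h\le1$.
\end{proof}

\subsection{Upper bounds}

\subsubsection{Comparing a level schedule with the optimum}

Write
\[
 \bar S(x)=\frac1x\int_0^xS=\frac1x\sum_jw_j\min\{\sigma_j,x\},
\]
and define $\bar L$ from $L$ in the same way. Both averages are nonincreasing.
The following inequality holds for every input and every choice of levels. It
involves no expectation.

\begin{lemma}[Comparison inequality]\label{lem:comparison}
Every level schedule satisfies
\begin{equation}\label{eq:comparison}
 \ALG-\rho\cdot\OPT\le\sum_jw_jy_j
 \left[\chi_jN_j-\frac{\kappa\theta_j}{t_j}
 \Bigl(\bar S(\theta_j)+\frac{w_j}2\Bigr)\right].
\end{equation}
\end{lemma}

\begin{proof}
Put $q_j=\min\{1,\lambda_j/\sigma_j\}$. We first show that
\begin{equation}\label{eq:single}
 \psi(q_j)\ge1+\frac{\kappa y_j}{t_j}.
\end{equation}
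If $q_j=1$, this follows from $\psi(1)=1+\kappa$ and $y_j\le t_j$. Suppose that
$q_j<1$. Since $p_j\le\lambda_j<\sigma_j\le u_j$, we have $\sigma_j=\theta_j$
and $\lambda_j=t_j+p_j$. Hence $y_j=\lambda_j-\theta_j<0$, and
Lemma~\ref{lem:extremal}(iii) gives
\[
 \psi(q_j)\ge1+\kappa\Bigl(1-\frac{\theta_j}{\lambda_j}\Bigr)
 =1+\frac{\kappa y_j}{t_j+p_j}\ge1+\frac{\kappa y_j}{t_j}.
\]

If $\sigma_j>\theta_j$, then $y_j=t_j>0$. Therefore~\eqref{eq:single} implies,
for every $x>0$,
\begin{equation}\label{eq:section}
 \psi(q_j)\one[x<\sigma_j]\ge\one[x<\sigma_j]
 +\frac{\kappa y_j}{t_j}\one[x<\theta_j].
\end{equation}
Apply Lemma~\ref{lem:area} to the rectangles $r_j(x)=q_j\one[x<\sigma_j]$,
whose areas are at most $\lambda_j$. The resulting function $G$ is the weighted
sum of the left sides of~\eqref{eq:section}. By Lemma~\ref{lem:extremal}(ii)
and $S\ge0$,
\begin{equation}\label{eq:off-diagonal}
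 \rho\int L^2\ge\int G^2\ge2\int SG-\int S^2
 \ge\int S^2+2\sum_jw_jy_j\frac{\kappa\theta_j}{t_j}\bar S(\theta_j).
\end{equation}
Integrating~\eqref{eq:section} and using $\psi(r)\le\rho r$ also gives
\begin{equation}\label{eq:diagonal}
 \rho\lambda_j\ge\sigma_j\psi(q_j)\ge\sigma_j+y_j\frac{\kappa\theta_j}{t_j}.
\end{equation}
Substitute~\eqref{eq:off-diagonal} and~\eqref{eq:diagonal} into~\eqref{eq:opt},
and subtract the result from~\eqref{eq:alg-level}.
\end{proof}

\subsubsection{Known distributions}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:known}]
The function $x\mapsto\EE(x-p_j)^+$ is continuous, vanishes at zero, and is
unbounded and strictly increasing once it is positive. Thus $\tau_j>0$ is well
defined.

The bracket of job $j$ in~\eqref{eq:comparison} does not depend on $p_j$.
Indeed, $N_j$ depends only on the starting levels and on the other jobs, while
job $j$ contributes exactly $w_j$ to $\bar S(\theta_j)$. The bracket is
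therefore independent of $y_j$. If $j$ is tested, then $\EE y_j=0$
by~\eqref{eq:threshold}. If it is run raw, then $\theta_j\le\tau_j$ gives
$\EE y_j\ge0$, and its bracket is negative. Every term of~\eqref{eq:comparison}
thus has nonpositive expectation.
\end{proof}

\subsubsection{Learning the thresholds}

For an adversarial input, we make the surplus nearly cancel inside each class
of similar jobs. We never let a starting level exceed $5t_j$. This keeps the
quantities to be estimated bounded, even if $u_j$ is huge.

\begin{algorithm}\label{alg:learn}\leavevmode
\begin{enumerate}
\item Put $\eps=\delta^{1/5}$. Round every $t_j$ and $u_j$ up to an integer
power of $1+\eps$. Choose a uniformly random tie order.
\item Run jobs with $u_j\le t_j$ raw, at level $u_j$. Split the other jobs into
classes according to the pair $(t_j,\min\{u_j,5t_j\})$.
\item Sample each job of each class independently with probability $\eps$. Test
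a sampled job at level $t_j/2$.
\item Once the sample of a class $Q$ with pair $(t,v)$ has been tested, compute
\[
 Y_Q(x)=\sum_{j\in Q\text{ sampled}}w_j\bigl(t-(x-p_j)^+\bigr).
\]
Let $\theta_Q$ be the least $x\in[t,v]$ with $Y_Q(x)\le0$, or $v$ if there is
none.
\item Start the unsampled jobs of $Q$ at level $\theta_Q$. Run them raw if
$Y_Q(\theta_Q)>0$ and $v<5t$. Otherwise test them.
\end{enumerate}
\end{algorithm}

This is a level schedule: if a class is run raw, then $\theta_Q=v=u_j$ for all
its jobs. It can be followed online, because the sample of a class is tested at
level $t/2$ and its other jobs start at level at least $t$.

Rounding increases $\OPT$ and $D_0$ by a factor of at most $1+\eps\le2$, and
the real operations are no longer than the rounded ones. It is therefore enough
to prove $\EE\ALG\le(\rho+O(\eps))\OPT$ for the rounded input. From here on all
quantities refer to that input, which satisfies
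\begin{equation}\label{eq:D0}
 D_0\le2\eps^5\OPT .
\end{equation}
A job in a class has $\theta_j\le5t_j\le5\lambda_j$ and $p_j\le\lambda_j$.
Every other job has $\sigma_j=\lambda_j$. Hence $\sigma_j\le5\lambda_j$ always,
and
\begin{equation}\label{eq:SL}
 \bar S\le5\bar L .
\end{equation}

We use three claims. The first averages the comparison inequality over the tie
order. The second shows that the remaining loss is only a sampling error, and
the third sums these errors over all scales. Write $(t_Q,v_Q)$ for the pair of
a class $Q$ and $\chi_Q$ for the mode of its unsampled jobs. Put
\begin{align*}
 N(x)&=\sum_iw_i\Bigl(\one[\sigma_i>x]+\frac12\one[\sigma_i=x]\Bigr),\\
 U_Q(x)&=\sum_{j\in Q\text{ unsampled}}w_j\bigl(t_Q-(x-p_j)^+\bigr),\\
 k_Q&=\chi_QN(\theta_Q)-\frac{\kappa\theta_Q}{t_Q}\bar S(\theta_Q).
\end{align*}
Note that $0\le N(x)\le\bar S(x)$.

\begin{claim}[Averaging over ties]\label{clm:ties}
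We have
\[
 \EE\ALG\le(\rho+20\eps)\OPT+4D_0+\sum_Q\EE\bigl[k_QU_Q(\theta_Q)\bigr].
\]
\end{claim}

\begin{proof}
Condition on the sample. This fixes all levels, modes, and surpluses, while the
tie order remains uniform. The conditional expectation of $N_j$ is
\[
 N(\theta_j)+\frac{w_j}2\one[\sigma_j=\theta_j].
\]
Substitute this into~\eqref{eq:comparison}. A job with $u_j\le t_j$ has
$y_j\ge0$ and a negative bracket, so we drop its term.

For the other jobs, $|y_j|\le4t_j$ and $\kappa\theta_j/t_j\le2$. The two
multiples of $w_j/2$ in the bracket therefore contribute at most $4w_j^2t_j$ to
the term of job $j$, and at most $4D_0$ in total. What remains of the terms of
the unsampled jobs of $Q$ is exactly $k_QU_Q(\theta_Q)$.

A sampled job has $0<y_j\le t_j$. By~\eqref{eq:SL}, what remains of its term is
at most
\[
 w_jt_j\bar S(t_j/2)\le10w_j\int_0^{t_j/2}L\le10w_j\int_0^{\lambda_j}L .
\]
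Each job is sampled with probability at most $\eps$, and
$\sum_jw_j\int_0^{\lambda_j}L=\int L^2\le2\OPT$. The sampled jobs thus
contribute at most $20\eps\OPT$ in expectation.
\end{proof}

\begin{claim}[One class]\label{clm:class}
Put $V_Q=\sum_{j\in Q}w_j^2$. Then
\[
 \EE\bigl[k_QU_Q(\theta_Q)\bigr]\le60\,t_Q\bar L(t_Q)\sqrt{V_Q/\eps}.
\]
\end{claim}

\begin{proof}
Write $t=t_Q$. We first check that $k_QY_Q(\theta_Q)\le0$. The function $Y_Q$
is continuous and $Y_Q(t)\ge0$. Hence either $Y_Q(\theta_Q)=0$, or
$Y_Q(\theta_Q)>0$ and $\theta_Q=v_Q$. In the second case there are two
possibilities. If the class is run raw, then $\chi_Q=0$ and $k_Q\le0$.
Otherwise $\theta_Q=5t$, and $k_Q\le(1-5\kappa)\bar S(\theta_Q)\le0$.

The number $k_Q$ is a difference of two nonnegative terms, each at most
$2\bar S(\theta_Q)$. Thus $|k_Q|\le2\bar S(t)\le10\bar L(t)$, and
\begin{equation}\label{eq:class-error}
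 k_QU_Q(\theta_Q)\le10\bar L(t)\sup_{0\le x\le5t}
 \left|U_Q(x)-\frac{1-\eps}\eps Y_Q(x)\right| .
\end{equation}

Let $\xi_j=1-\one[j\text{ is sampled}]/\eps$. These variables are independent,
with mean zero and variance at most $1/\eps$. Since
$(x-p)^+=\int_0^x\one[p<z]\,dz$, the expression inside the absolute value
equals
\[
 t\sum_{j\in Q}\xi_jw_j-\int_0^x\sum_{j\in Q}\xi_jw_j\one[p_j<z]\,dz .
\]
Its supremum in absolute value is therefore at most
\[
 t\Bigl|\sum_{j\in Q}\xi_jw_j\Bigr|
 +\int_0^{5t}\Bigl|\sum_{j\in Q}\xi_jw_j\one[p_j<z]\Bigr|\,dz .
\]
Each of these sums has mean zero and variance at most $V_Q/\eps$. The
expectation of the last display is thus at most $6t\sqrt{V_Q/\eps}$. As
$\bar L(t)$ is not random, \eqref{eq:class-error} proves the claim.
\end{proof}

\begin{claim}[Summing over scales]\label{clm:scales}
We have
\[
 \sum_Qt_Q\bar L(t_Q)\sqrt{V_Q}\le\frac8\eps\sqrt{D_0\cdot\OPT}.
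\]
\end{claim}

\begin{proof}
For a fixed $t$, the ratio $v/t$ is either $5$ or a power of $1+\eps$ in
$(1,5)$. There are therefore at most $1+\ln5/\ln(1+\eps)\le4/\eps$ classes with
this value of $t$. Since $\bar L$ is nonincreasing,
\[
 t\bar L(t)^2\le\frac{1+\eps}\eps\int_{t/(1+\eps)}^t\bar L^2 ,
\]
and these intervals are disjoint for different powers $t$ of $1+\eps$. Hardy's
inequality~\cite[Theorem~327]{HLP} states that $\int\bar L^2\le4\int L^2$.
Consequently,
\[
 \sum_Qt_Q\bar L(t_Q)^2\le\frac4\eps\cdot\frac2\eps\cdot4\int L^2
 \le\frac{64}{\eps^2}\OPT .
\]
Also $\sum_Qt_QV_Q\le D_0$. Cauchy--Schwarz completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exact}]
Claims~\ref{clm:ties}--\ref{clm:scales} give
\[
 \EE\ALG\le(\rho+20\eps)\OPT+4D_0+480\,\eps^{-3/2}\sqrt{D_0\cdot\OPT}.
\]
By~\eqref{eq:D0}, the last two terms are $O(\eps)\OPT$. Undoing the rounding
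costs another factor of at most $1+\eps$. Since $\eps=\delta^{1/5}$, this
proves~\eqref{eq:exact-upper}.
\end{proof}

\subsection{Lower bounds}

We treat the two forms of the lower bound together. Let the weight be a
function of the normalized test time, either $w(t)=1$ or $w(t)=1/t$. In the
second case, every test takes one unit of machine time.

Draw $t_1,\ldots,t_n$ independently from the density proportional to
$f(t)/w(t)$, and set $w_j=w(t_j)$ and $u_j=1$. These numbers are public. Given
them, choose independently
\[
 p_j=\begin{cases}0&\text{with probability }t_j,\\
 1&\text{with probability }1-t_j.\end{cases}
\]
Put $W=\sum_jw_j$ and $\bar w=\EE w_1$. All weights and nonzero lengths lie
between positive absolute constants, so $\delta=O(1/n)$.

\begin{claim}[Online cost]\label{clm:lower-online}
For every choice of the public data, every online algorithm has expected cost
at least $W^2/2$.
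\end{claim}

\begin{proof}
Fix the random bits of the algorithm. We may assume that it completes every
job. We count a job with $p_j=0$ as completed when its test ends, which can
only lower the cost.

Let $W_k$ be the unfinished weight before the $k$th operation, let $T_k$ be the
duration of that operation, and let $\Delta_k$ be the weight it completes. Then
$\ALG\ge\sum_kW_kT_k$. A test of job $j$ lasts $w_jt_j$ and, given the history,
completes weight $w_j$ with probability $t_j$. Any other operation of job $j$
lasts $w_j$ and completes weight $w_j$. In both cases, the conditional
expectation of $\Delta_k$ is $T_k$. There are at most $2n$ operations, so
\[
 \EE\ALG\ge\EE\sum_kW_k\Delta_k
 \ge\EE\sum_k\frac{W_k^2-(W_k-\Delta_k)^2}2=\frac{W^2}2 .\qedhere
\]
\end{proof}

\begin{claim}[Offline cost]\label{clm:lower-offline}
We have $\EE\OPT=n^2\bar w^2/(2\rho)+O(n)$.
\end{claim}

\begin{proof}
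The length $\lambda_j$ equals $t_j$ if $p_j=0$, and equals $1$ otherwise. The
density of $t_j$ is $\bar wf(t)/w(t)$. For $0\le x<1$,
Lemma~\ref{lem:extremal}(i) gives
\[
 \EE\bigl[w_j\one[\lambda_j>x]\bigr]
 =\bar w\left(1-\int_0^xtf(t)\,dt\right)=\bar wh(x).
\]
For $i\ne j$, independence and Lemma~\ref{lem:extremal}(ii) yield
\[
 \EE\bigl[w_iw_j\min\{\lambda_i,\lambda_j\}\bigr]
 =\bar w^2\int_0^1h^2=\frac{\bar w^2}\rho .
\]
Now use~\eqref{eq:opt} and $D=O(n)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:exact}
and~\ref{thm:known}]
By Jensen's inequality, $\EE W^2\ge n^2\bar w^2$.
Claim~\ref{clm:lower-offline} therefore gives
\begin{equation}\label{eq:lower-average}
 \EE\bigl[W^2/2\bigr]\ge\bigl(\rho-O(1/n)\bigr)\EE\OPT .
\end{equation}
Some fixed choice of the public data satisfies~\eqref{eq:lower-average}, with
the expectation now taken only over the $p_j$. For this choice the $p_j$ are
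independent with known distributions. Claim~\ref{clm:lower-online} shows that
every policy has $\EE\ALG\ge(\rho-O(1/n))\EE\OPT$, which completes
Theorem~\ref{thm:known}.

Finally, fix a randomized algorithm. The last inequality is an average over the
$2^n$ possible vectors $p$. As in Yao's principle~\cite{Yao}, one of these
vectors satisfies~\eqref{eq:exact-lower}. This completes
Theorem~\ref{thm:exact}.
\end{proof}

\begin{remark}[Scope]
Theorem~\ref{thm:exact} is exact in the limit $\delta\to0$. For the ratio over
all finite inputs, we prove only that it lies in $[\rho,91/54]$, and we do not
know whether it equals $\rho$. Our upper bounds rely on an oblivious adversary.
They do not improve the deterministic bound $2.3166$ of~\cite{LLWZ,BS}.
\end{remark}

\end{document}
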